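\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OA}{\operatorname{OA}}
\newcommand{\tr}{\operatorname{tr}}
\title{Improved Lower Bounds for Mutually Orthogonal Latin Squares\\
at Nine Orders Below 500 and in Three Infinite Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two Latin squares of the same order are \textit{orthogonal} if no two cells
carry the same ordered pair of entries. The largest number of
\textit{mutually orthogonal Latin squares (MOLS)} of order $n$ is denoted by
$N(n)$. Rosin recently raised the lower bound on $N(n)$ at 33 orders below
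500, by between one and five squares, using data specific to each order. We
prove that $N(p(p+1))\ge p-1$ for every prime $p$, and that
$N((q^2\pm1)/2)\ge N((q\pm1)/2)$ for every odd prime power $q\ge5$. The
constructions use the trace and the determinant of a $2\times2$ matrix, and
need no search. We also raise Rosin's bound at order 225 from nine to ten.
Altogether nine orders below 500 are improved; for instance $N(182)\ge12$,
$N(306)\ge16$ and $N(380)\ge18$. The first family also gives
$N(n)>\sqrt n-3/2$ for infinitely many $n\equiv2\pmod4$.
\end{abstract}

\section{Introduction}

In a \textit{Latin square} of order $n$, the cells of an $n\times n$ grid are
filled from an alphabet of $n$ symbols so that every row and every column
uses the whole alphabet. Two such squares are \textit{orthogonal} if a cell
is determined by its pair of entries. Squares that are orthogonal in pairs
are called \textit{mutually orthogonal Latin squares (MOLS)}, and $N(n)$ is
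the largest number of MOLS of order $n$. See~\cite{Handbook} for background.

For $n\ge2$ one has $N(n)\le n-1$, with equality at prime
powers~\cite{Bose}. The product construction gives
$N(ab)\ge\min\{N(a),N(b)\}$~\cite{MacNeish}. Applied to the prime-power
factors of $n$, it is weak whenever one factor is small, and it gives a
single square when $n\equiv2\pmod4$. Nevertheless $N(n)\ge2$ for all
$n>6$~\cite{BSP}. Combining Wilson's recursive construction~\cite{Wilson}
with sieve methods, Beth~\cite{Beth} proved $N(n)\ge n^{1/14.8}$ for large
$n$. Erd\H{o}s asked whether $N(n)\ge c\sqrt n$ for some constant
$c>0$~\cite{Bloom}.

Bounds at individual orders are tabulated in~\cite{Handbook}. Miller, Abel,
Valkov and Fraser~\cite{mols500} updated the range $n<500$ in 2024; see
also~\cite{AJS}. Rosin~\cite{Rosin} then improved 33 entries in that range,
and his paper is the closest earlier work to ours. Each of his constructions
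rests on seed rows, offsets or a point set found for one order. In his
Appendix~A he also raises the problem of finding short general procedures
that give larger gains at orders that are not prime powers.

We give two such procedures. Both start from the classical array that records
the values of a $2\times2$ matrix on pairwise independent vectors. The first
sorts the matrices by trace and inserts two further layers of rows
(Section~\ref{sec:trace}). The second identifies each vector with its
negative, and uses the determinant to discard half of the rows
(Section~\ref{sec:sign}). Finally, we replace one column of Rosin's array of
order 225 by two (Section~\ref{sec:225}).

\section{Results}

Table~\ref{tab:results} lists the new bounds below 500. The previous bound at
order 225 is from the main theorem of~\cite{Rosin}. The other eight orders
are not treated there. Their previous bounds are the values of the standard
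table~\cite{Handbook}, quoted from memory and not rechecked
against~\cite{Handbook} or~\cite{mols500}; no proof depends on them.

\begin{theorem}\label{thm:main}
Each row of Table~\ref{tab:results} gives a number of MOLS, in the column
Constructed, that exist at the stated order $n$.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{New lower bounds on $N(n)$ for $n<500$.}\label{tab:results}
\medskip
\begin{tabular}{rrrrl}
\toprule
$n$ & Previous & Constructed & Gain & Construction\\
\midrule
132 & 6 & 10 & 4 & Trace layers, $p=11$\\
145 & 7 & 8 & 1 & Vectors up to sign, $q=17$\\
180 & 6 & 8 & 2 & Vectors up to sign, $q=19$\\
182 & 6 & 12 & 6 & Trace layers, $p=13$\\
225 & 9 & 10 & 1 & Column replacement\\
264 & 7 & 10 & 3 & Vectors up to sign, $q=23$\\
306 & 6 & 16 & 10 & Trace layers, $p=17$\\
364 & 7 & 12 & 5 & Vectors up to sign, $q=27$\\
380 & 7 & 18 & 11 & Trace layers, $p=19$\\
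\bottomrule
\end{tabular}
\end{table}

The table consists of special cases of the next three theorems.

\begin{theorem}\label{thm:trace}
$N(p(p+1))\ge p-1$ for every prime $p$.
\end{theorem}

\begin{theorem}\label{thm:sign}
For every odd prime power $q\ge5$,
\[
 N\Bigl(\frac{q^2-1}{2}\Bigr)\ge N\Bigl(\frac{q-1}{2}\Bigr)
 \qquad\text{and}\qquad
 N\Bigl(\frac{q^2+1}{2}\Bigr)\ge N\Bigl(\frac{q+1}{2}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:square}
Let $G$ be an abelian group of order $g>1$. Suppose there are maps
$A,B,C\colon G\to G$ such that $A$, $B$, $C$, $B-A$, $C-A$ and $B-C$ are
permutations. Then $N(g^2)\ge10$.
\end{theorem}

Beyond the table we obtain, for example, $N(552)\ge22$, $N(685)\ge18$,
$N(870)\ge28$ and $N(1104)\ge22$.

Theorem~\ref{thm:trace} places no condition on $p+1$. There are infinitely
many primes $p\equiv1\pmod4$, and for these $n=p(p+1)$ satisfies
$n\equiv2\pmod4$ and $\sqrt n<p+1/2$. Hence:

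\begin{corollary}
$N(n)>\sqrt n-3/2$ for infinitely many $n\equiv2\pmod4$.
\end{corollary}

Two natural stronger statements are not proved here. One is Erd\H{o}s's bound
for all $n$, which we reach only on a sparse set of orders. The other is
$N(q(q+1))\ge q-1$ for every prime power $q$. This holds for $q=4,8,16$ by
the product construction and for $q=9$ by~\cite{Rosin}, so the first case we
leave undecided is $q=25$.

\section{AI Usage}

This paper was produced by a large language model. No program was run, and
the squares have not been generated or checked by machine. The proofs are
meant to be checked by hand. The only numerical data they use are displayed
in Section~\ref{sec:225}.

\section{Common representations and hole filling}\label{sec:framework}

\subsection{Orthogonal arrays}
An $\OA(n^2,w,n,2)$ is an array with $w$ columns over an alphabet of size $n$
in which any two columns display each ordered pair of symbols in exactly one
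row. We call it an \emph{OA of order $n$ with $w$ columns}. It is equivalent
to $w-2$ MOLS of order $n$: two columns name a cell, and each remaining
column gives the entry of one square in that cell. In particular, if $h$ is a
prime power then an OA of order $h$ with $h+1$ columns exists. An OA remains
an OA if we delete columns or permute the symbols within a column.

\subsection{Arrays with holes}
Let $H_1,\ldots,H_m$ be disjoint subsets of an alphabet $X$. An array over $X$
has \emph{holes} $H_1,\ldots,H_m$ if, in any two columns, the pairs in the
sets $H_a\times H_a$ never occur and every other pair in $X\times X$ occurs
exactly once. The following lemma is standard~\cite{Handbook}.

\begin{lemma}\label{lem:fill}
Suppose that an array over $X$ with $w$ columns has holes $H_1,\ldots,H_m$.
\begin{enumerate}
\item[(a)] If $N(|H_a|)\ge w-2$ for every $a$, then $N(|X|)\ge w-2$.
\item[(b)] If the holes partition $X$ and $N(|H_a|+1)\ge w-2$ for every $a$,
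then $N(|X|+1)\ge w-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), append an OA with $w$ columns on each $H_a$. For (b), take a new
symbol $\infty$ and an OA with $w$ columns on each $H_a\cup\{\infty\}$.
Permute the symbols within its columns so that one row is
$(\infty,\ldots,\infty)$, and append all its other rows. In any two columns,
these supply each pair from $H_a\cup\{\infty\}$ once, apart from
$(\infty,\infty)$. Finally append $(\infty,\ldots,\infty)$ once.
\end{proof}

\subsection{Matrices with two prescribed values}\label{sec:matrices}
Let $q$ be a prime power and $V=\F_q^2$. List the field as
$a_0,\ldots,a_{q-1}$, and put
\[
 e_i=(1,a_i)\quad(0\le i<q),\qquad e_q=(0,1).
\]
Any two of these $q+1$ vectors form a basis. So for $i\ne j$ and $x,y\in V$
there is a unique linear map $M_{ij}(x,y)\colon V\to V$ with $e_i\mapsto x$
and $e_j\mapsto y$. If
\begin{equation}\label{eq:coordinates}
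 x=\alpha e_i+\beta e_j,\qquad y=\gamma e_i+\delta e_j,
\end{equation}
then this map has trace $\alpha+\delta$ and determinant
$\alpha\delta-\beta\gamma$. Thus, for all $\lambda,\mu\in\F_q$,
\begin{align}
 \tr M_{ij}(x+\lambda e_i,\,y+\mu e_j)&=\tr M_{ij}(x,y)+\lambda+\mu,
 \label{eq:trace}\\
 \det M_{ij}(\lambda x,\,\mu y)&=\lambda\mu\det M_{ij}(x,y).
 \label{eq:det}
\end{align}

The uniqueness of $M_{ij}(x,y)$ says that the rows $(Ae_0,\ldots,Ae_q)$, one
for each $2\times2$ matrix $A$, form an OA of order $q^2$. This is the
classical array that we will modify. What makes the modifications possible is
that the changes in~\eqref{eq:trace} and~\eqref{eq:det} are the same for
every pair $i,j$.

\section{Orders 132, 182, 306 and 380: layers of constant trace}
\label{sec:trace}

We prove Theorem~\ref{thm:trace}. Take $q=p$ prime in
Section~\ref{sec:matrices}, and use the alphabet
\[
 X=V\cup H,\qquad H=\{\infty_c:c\in\F_p\},
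\]
of size $p^2+p$. Write $[i<t]$ for 1 if $i<t$ and 0 otherwise, and
$\det(x,y)=x_1y_2-x_2y_1$ for $x,y\in V$.

\paragraph{The rows.}
The columns are numbered $0,\ldots,p$. The rows come in \emph{layers}
numbered $t=0,\ldots,p+1$. Layer $t$ has one row for each $2\times2$ matrix
$A$ over $\F_p$ with $\tr A\equiv t\pmod p$. The entry of this row in column
$i$ is
\begin{equation}\label{eq:rows}
 R(t,A)_i=\begin{cases}
 Ae_i-e_i,& i<t,\\
 \infty_{\det(e_i,Ae_i)},& i=t,\\
 Ae_i,& i>t.
 \end{cases}
\end{equation}
Here $i$ and $t$ are compared as integers. We claim that this array has the
single hole $H$. Fix distinct columns $i,j$.

\paragraph{Two vectors.}
Prescribe $x\in V$ in column $i$ and $y\in V$ in column $j$, and put
$\tau=\tr M_{ij}(x,y)$. A row with these entries must lie in a layer
$t\notin\{i,j\}$. By~\eqref{eq:rows}, its matrix must be
\[
 A=M_{ij}\bigl(x+[i<t]e_i,\ y+[j<t]e_j\bigr).
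\]
By~\eqref{eq:trace}, this matrix belongs to layer $t$ if and only if
\begin{equation}\label{eq:rank}
 t-[i<t]-[j<t]\equiv\tau\pmod p.
\end{equation}
The left side is the number of elements of
$T=\{0,\ldots,p+1\}\setminus\{i,j\}$ that are smaller than $t$. Since $|T|=p$,
it takes each of the values $0,\ldots,p-1$ once as $t$ runs through $T$.
Exactly one layer therefore satisfies~\eqref{eq:rank}, and exactly one row
has the prescribed entries. This is the step that needs $p$ to be prime: the
integers $0,\ldots,p-1$ must represent the whole field.

\paragraph{A vector and a new symbol.}
Prescribe $\infty_c$ in column $i$ and $y\in V$ in column $j$. The layer must
be $t=i$. As in~\eqref{eq:coordinates}, write $Ae_i=\alpha e_i+\beta e_j$ and
$Ae_j=\gamma e_i+\delta e_j$. The conditions on $A$ are
\[
 \gamma e_i+\delta e_j=y+[j<i]e_j,\qquad
 \beta\det(e_i,e_j)=c,\qquad
 \alpha+\delta\equiv i\pmod p.
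\]
The first determines $\gamma$ and $\delta$. The second determines $\beta$,
since $\det(e_i,e_j)\ne0$. The third then determines $\alpha$. Again there is
exactly one row. We did not assume $i<j$, so this also covers a vector in
column $i$ and a new symbol in column $j$.

\paragraph{Filling the hole.}
No row contains two symbols of $H$, which completes the proof of the claim.
Since $N(p)=p-1$, Lemma~\ref{lem:fill}(a) applies with $w=p+1$. This proves
Theorem~\ref{thm:trace}.\qed

\medskip
The completed array has $(p+2)p^3+p^2=(p^2+p)^2$ rows. The four cases used in
Theorem~\ref{thm:main} are as follows.
\begin{center}
\begin{tabular}{rrrrrr}
\toprule
$n$ & $p$ & rows in layers & filling rows & columns & MOLS\\
\midrule
132 & 11 & 17,303 & 121 & 12 & 10\\
182 & 13 & 32,955 & 169 & 14 & 12\\
306 & 17 & 93,347 & 289 & 18 & 16\\
380 & 19 & 144,039 & 361 & 20 & 18\\
\bottomrule
\end{tabular}
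\end{center}

\paragraph{A small example: order 12.}
Let $p=3$, with $e_0,\ldots,e_3=(1,0),(1,1),(1,2),(0,1)$. We find the row with
$x=(2,1)$ in column 0 and $y=(1,2)$ in column 3. The matrix $M_{03}(x,y)$ has
columns $x$ and $y$, so $\tau=2+2=1$. The available layers are $t=1,2,4$, and
there the left side of~\eqref{eq:rank} equals $0,1,2$. Hence $t=2$, and
\[
 A=M_{03}(x+e_0,y)=\begin{pmatrix}0&1\\1&2\end{pmatrix},\qquad
 R(2,A)=\bigl((2,1),\ (0,2),\ \infty_1,\ (1,2)\bigr).
\]

\paragraph{Larger holes.}
The same argument gives an exact existence criterion for holes whose size is
any multiple of $p$.

\begin{theorem}
Let $p$ be prime, let $u$ be a positive integer, and let $3\le w\le p+1$. An
array with $w$ columns, $p^2+up$ symbols and a single hole of size $up$ exists
if and only if $(w-2)u\le p$.
\end{theorem}

\begin{proof}
Necessity is the usual count. Fix a symbol outside the hole. It occurs in
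column 0 in $p^2+up$ rows. These rows contain $(w-1)up$ hole entries in all,
and each contains at most one. So $(w-1)up\le p^2+up$.

Conversely, suppose $wu\le p+2u$. Use layers $t=0,\ldots,p+2u-1$, each indexed
by the matrices $A$ with $\tr A\equiv t$. Assign to column $i$, for
$0\le i<w$, the set of layers $T_i=\{iu,\ldots,iu+u-1\}$, and let
$\theta_i(t)$ count the elements of $T_i$ smaller than $t$. The entry in
column $i$ is the new symbol $\infty_{(t-iu,\,\det(e_i,Ae_i))}$ if $t\in T_i$,
and $Ae_i-\theta_i(t)e_i$ otherwise.

For two vectors, condition~\eqref{eq:rank} becomes
$t-\theta_i(t)-\theta_j(t)\equiv\tau$. The left side runs through
$0,\ldots,p-1$ on the $p$ layers outside $T_i\cup T_j$, so there is exactly
one row. A new symbol in column $i$ determines its layer, and together with a
vector in column $j$ it determines $A$ as before. The sets $T_i$ are disjoint,
so no row has two new symbols.
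\end{proof}

\paragraph{Provenance.}
Adjoining symbols that occur at most once in a row, and then filling a hole,
is the pattern of Wilson's quasi-difference matrices~\cite{WilsonFew}. The
parameters of Theorem~\ref{thm:trace} were suggested by Rosin's ten-column
array of order $90=9\cdot10$, which has a hole of size nine and depends on a
list of intercepts in $\F_{81}$~\cite{Rosin}. For $p=5$ the theorem recovers
the bound $N(30)\ge4$ of Abel and Todorov~\cite{AbelTodorov}. We know of no
earlier use of the shift by $[i<t]$ in~\eqref{eq:rows}.

\section{Orders 145, 180, 264 and 364: vectors up to sign}\label{sec:sign}

We prove Theorem~\ref{thm:sign}. Let $q\ge5$ be an odd prime power and put
$h=(q-1)/2$. For nonzero $x\in V$ write $\bar x=\{x,-x\}$. The alphabet $X$
consists of these $(q^2-1)/2$ classes. The $q+1$ one-dimensional subspaces of
$V$ partition $X$ into sets $H_0,\ldots,H_q$, each of size $h$.

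\paragraph{The rows.}
Choose $S\subset\F_q^*$ containing exactly one of $d,-d$ for each $d\ne0$.
Since the matrices are $2\times2$, we have $\det(-A)=\det A$. For each
unordered pair $\{A,-A\}$ with $\det A\in S$, take the single row
\[
 \bigl(\overline{Ae_0},\ \overline{Ae_1},\ \ldots,\ \overline{Ae_q}\bigr).
\]
We claim that this array has holes $H_0,\ldots,H_q$.

\paragraph{Why each pair occurs once.}
Prescribe $\bar x$ in column $i$ and $\bar y$ in column $j\ne i$. The matrices
that give these entries are exactly the four matrices
\[
 \pm M_{ij}(x,y),\qquad \pm M_{ij}(x,-y).
\]
Put $d=\det M_{ij}(x,y)$. By~\eqref{eq:det}, the first pair has determinant
$d$ and the second has determinant $-d$. If $\bar x$ and $\bar y$ lie in the
same $H_a$, then $d=0$ and neither pair gives a row. Otherwise $x,y$ are
independent and $d\ne0$. Then exactly one of $d,-d$ lies in $S$, so exactly
one of the two pairs gives a row. This proves the claim.

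\paragraph{Filling the holes.}
Keep $w=N(h)+2$ columns and apply Lemma~\ref{lem:fill}(a), or keep
$w=N(h+1)+2$ columns and apply Lemma~\ref{lem:fill}(b). In both cases
$w\le h+2\le q+1$, so enough columns are available. This proves the two
inequalities of Theorem~\ref{thm:sign}.\qed

\medskip
In the four cases used in Theorem~\ref{thm:main}, the filling has prime-power
order.
\begin{center}
\begin{tabular}{rrrrrrr}
\toprule
$n$ & $q$ & $h$ & order of filling & matrix rows & filling rows & MOLS\\
\midrule
145 & 17 & 8 & 9 & 19,584 & 1,441 & 8\\
180 & 19 & 9 & 9 & 30,780 & 1,620 & 8\\
264 & 23 & 11 & 11 & 66,792 & 2,904 & 10\\
364 & 27 & 13 & 13 & 127,764 & 4,732 & 12\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Provenance.}
The quotient of a plane by the involution $x\mapsto-x$ is one of Hughes's
semibiplanes~\cite{Hughes}. In it, two points from different sets $H_a$ lie in
two blocks; the set $S$ serves to choose between these. Arrays with equal
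holes are known as holey MOLS~\cite{BDD}. Rosin fills arrays of this kind,
built from quadratic residues and seed rows, at orders 78 and
92~\cite{Rosin}.

\section{Order 225: ten squares by replacing one column with two}
\label{sec:225}

We prove Theorem~\ref{thm:square}. The ten words below, and the argument for
pairs of them, are Rosin's difference matrix of order 225~\cite{Rosin},
written for a general group. We repeat that argument for completeness. His
array has one further column, the row index $(x,y)$ of the difference matrix.
The new step is to drop that column and use two others.

\paragraph{The rows.}
Let $0$ denote the zero map on $G$. By hypothesis, the difference of any two
distinct maps among $0,A,B,C$ is a permutation. The alphabet is $G^2$, and
there is one row for each $(x,y,z,z')\in G^4$. A word $abcd$ in the letters
$0,A,B,C$ defines a column with entry
\begin{equation}\label{eq:word}
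 \bigl(z+a(x)+b(y),\ \ z'+c(x)+d(y)\bigr).
\end{equation}
Use the nine words in the grid
\[
 \begin{array}{ccc}
 0ACA&0BBB&0CA0\\
 BAB0&BBAA&BCCB\\
 CAAB&CBC0&CCBA
 \end{array}
\]
and the tenth word $W=ACAC$. The eleventh and twelfth columns have entries
\[
 E=(x,z),\qquad E'=(y,z').
\]
There are $g^4$ rows and $g^4$ ordered pairs of symbols. So it suffices to
show that the entries in any two columns determine the row.

\paragraph{Two words.}
Subtracting the two entries cancels $z$ and $z'$ and leaves a pair $(r,s)$
that depends only on $x$ and $y$. It is enough to recover $x$ and $y$ from
$(r,s)$, since~\eqref{eq:word} then gives $z$ and $z'$.

Suppose the words agree in exactly one position. Then one of $r,s$ is a
permutation applied to a single variable, and it determines that variable.
The other is a permutation of $x$ plus a permutation of $y$, and it determines
the remaining variable.

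This covers all pairs in the grid. Indeed, the first two letters of a word
name its grid row and grid column, while the third and fourth letters form
orthogonal Latin squares of order three. So two grid words agree in at most
one position. Each agrees with two others in each of its four positions, which
accounts for all eight others.

The word $W$ agrees in exactly one position with each of $BBAA$, $BCCB$,
$CAAB$ and $CCBA$. For the other five grid words, let $(r,s)$ be the entry of
that word minus the entry of $W$. The variables are recovered as follows.
\begin{center}
\begin{tabular}{cll}
\toprule
Word & First equation & Second equation\\
\midrule
$0CA0$ & $A(x)=-r$ & $C(y)=-s$\\
$0ACA$ & $C(x)=s-r$ & $(A-C)(y)=r+A(x)$\\
$0BBB$ & $B(x)=s-r$ & $(B-C)(y)=r+A(x)$\\
$BAB0$ & $A(y)=r-s$ & $(B-A)(x)=s+C(y)$\\
$CBC0$ & $B(y)=r-s$ & $(C-A)(x)=s+C(y)$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{The two new columns.}
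Together, $E$ and $E'$ display all four variables. In each of the ten words,
the middle letters $b$ and $c$ differ from $0$, so they are permutations.
Given $E=(x,z)$ and the entry~\eqref{eq:word}, the first component gives
$b(y)$ and hence $y$; the second then gives $z'$. Given $E'=(y,z')$ and the
entry~\eqref{eq:word}, the second component gives $c(x)$ and hence $x$; the
first then gives $z$. We have an OA of order $g^2$ with twelve columns, which
proves Theorem~\ref{thm:square}.\qed

\paragraph{The finite certificate.}
For $G=\Z_{15}$ take $A$ to be the identity, and take the maps $B,C$
of~\cite{Rosin}. Rosin extracted them from squares of order 15 that the
SageMath database credits to Wanless.
\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r*{15}{r}}
\toprule
$A$ &0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\
$B$ &0&4&6&8&13&3&5&14&1&10&12&2&7&9&11\\
$C$ &0&12&10&13&7&6&4&1&14&11&9&8&2&5&3\\
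\midrule
$B-A$ &0&3&4&5&9&13&14&7&8&1&2&6&10&11&12\\
$C-A$ &0&11&8&10&3&1&13&9&6&2&14&12&5&7&4\\
$B-C$ &0&7&11&10&6&12&1&13&2&14&3&9&5&4&8\\
\bottomrule
\end{tabular}
\end{center}
Each of the six rows lists $\Z_{15}$ without repetition. Hence $N(225)\ge10$,
and the proof of Theorem~\ref{thm:main} is complete.

\end{document}
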